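\documentclass[11pt,letterpaper]{article}
\usepackage{amssymb,amsthm,amsmath}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\cO}{\mathcal O}
\newcommand{\mm}{\mathfrak m}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title{Conical Asymptotics and Lapse Growth for Maximal Hypersurfaces with Translational Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study complete noncompact maximal hypersurfaces in the quotient of a four-dimensional vacuum spacetime by a spacelike Killing field, with no asymptotic conditions. First, we show that such a hypersurface is either a flat cylinder or asymptotic to the flat cone of angle $(2-\beta)\pi$, where $\beta$ is its mass. In the second case geodesic circles have length $(2-\beta)\pi r+o(r)$, which answers a question of Bulawa. Second, we classify the hypersurfaces of zero mass for all three natural notions of maximality. Finally, Bulawa proved that a maximal foliation with bounded lapse forces flatness if the twist vanishes and the Killing length is bounded above and below. For each notion of maximality we determine exactly which of these hypotheses are needed. In particular, we construct nonflat twisted spacetimes whose quotients have maximal foliations with lapse uniformly close to $1$.
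\end{abstract}

\section{Introduction}

Let $(\hat M,\hat g)$ be a four-dimensional vacuum spacetime with a nowhere vanishing spacelike Killing field $X$ whose orbit space is a smooth Lorentzian three-manifold $(M,g)$. Write $f=e^\psi$ for the length of $X$ and $\omega$ for its twist, a closed one-form on $M$. By \cite{Ger}, the vacuum equations become
\begin{equation}\label{reve}
\begin{gathered}
Ric=f^{-1}Ddf+\tfrac12f^{-4}\left(\omega\otimes\omega-|\omega|_g^2\,g\right),\\
\Box_gf=-\tfrac12f^{-3}|\omega|_g^2,\qquad \Div_g(f^{-3}\omega)=0,
\end{gathered}
\end{equation}
where $D$ is the connection of $g$. As in \cite{Bul}, we call $(M,g)$ a \emph{quotient vacuum spacetime}.

Throughout, $\Sigma\subset M$ is a connected, orientable, noncompact spacelike hypersurface whose induced metric $h$ is complete. It has a mean curvature $\tau$ with respect to $g$ and a mean curvature $\tilde\tau$ with respect to $\tilde g=e^{2\psi}g$. Its preimage $\hat\Sigma\subset\hat M$ has a third mean curvature $\hat\tau$. We call $\Sigma$ \emph{maximal} if one of the three vanishes identically. In that case $\tilde h=e^{2\psi}h$ has scalar curvature $\tilde s\ge0$, and the \emph{mass} of $\Sigma$ is
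\[
\beta=\frac1{2\pi}\int_\Sigma\tilde s\,d\tilde\mu .
\]
We fix $p\in\Sigma$ and write $r$ for the $h$-distance to $p$. The disc of radius $r$ about $p$ is $D(r)$, its area is $a(r)$, and its circumference is $\lambda(r)$.

Ashtekar and Varadarajan \cite{AV} introduced the mass by \emph{assuming} that the spatial metric approaches the cone metric $|z|^{-\beta}|dz|^2$; see also \cite{BCM}. Bulawa \cite{Bul} asked how much of this behavior follows from maximality alone. He showed that a maximal hypersurface is a flat cylinder or is conformal to the plane, and that $\lambda(r)\le2\pi r+o(r)$. He left open whether $\lambda(r)\sim(2-\beta)\pi r$. Our first result settles this question and recovers the cone itself.

\begin{thm}\label{cone}
Let $\Sigma$ be maximal. Then $\tilde h$ is complete. Unless $(\Sigma,h)$ is a flat cylinder, it has a global conformal coordinate $z:\Sigma\to\C$, and the following statements hold.
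\begin{itemize}
\item[(i)] $\displaystyle\lim_{r\to\infty}\frac{\lambda(r)}r=\lim_{r\to\infty}\frac{2a(r)}{r^2}=(2-\beta)\pi$.
\item[(ii)] As $\epsilon\to0$, $(\Sigma,\epsilon^2h,p)$ converges in the pointed Gromov--Hausdorff sense to the flat cone of angle $(2-\beta)\pi$, read as a half-line if $\beta=2$.
\item[(iii)] Let $\delta_R(z)=Rz$. There are constants $\ell(R)>0$ such that, as $R\to\infty$,
\[
\ell(R)^{-2}\delta_R^*h\longrightarrow|z|^{-\beta}|dz|^2\quad\text{in }L^q_{\rm loc}(\C\setminus\{0\})\text{ for every }q<\infty .
\]
\end{itemize}
\end{thm}

For metrics of finite total curvature, (i) and (ii) are classical \cite{Har,SST}. The curvature $K$ of $h$, however, contains the term $\Delta\psi$, for which we have no integrability, and $\psi$ may be unbounded. Our proof applies to every complete orientable noncompact surface on which $-\Delta+cK\ge0$ for some $c>1/4$. For this class, the conformal type and a quadratic upper bound on area are known \cite{Cas,BC}. When $c=1$, the completeness of $\tilde h$ is due to Fischer-Colbrie \cite{FC}, and the area growth of $\tilde h$ is studied in \cite{HK}. The new point is that the same cone describes $h$. Hua, Lu and Wang \cite{HLW} recently obtained an area formula without integrable curvature for a different class of surfaces, immersed in $\R^n$. They use a comparison metric that is pointwise asymptotic to the given one, and $\tilde h$ need not have that property.

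The positive mass theorem of \cite{Bul} concerns the case $\hat\tau=0$. Its inequalities carry over to the other two cases, but rigidity was left open there.

\begin{thm}\label{pmt}
Let $\Sigma$ be maximal, with second fundamental form $k$ and unit normal $\nu$ in $(M,g)$. Then $0\le\beta\le2$. Moreover, $\beta=0$ if and only if $h$ is flat, $k$ and $\omega$ vanish along $\Sigma$, and $\psi$ and $d\psi(\nu)$ are constant on $\Sigma$. In that case $\hat\Sigma$ carries initial data for a flat spacetime.
\end{thm}

Flat data alone do not imply $\beta=0$. Section \ref{pmtsec} gives flat data with $\beta=2$, which corrects the ``if'' direction of \cite[Theorem 1.2]{Bul}.

We turn to foliations. Suppose $M=\Sigma\times I$, where $I$ is an open interval and each leaf $\Sigma_t$ is a hypersurface of the above kind. The lapse of $g$, and also of $\hat g$, is $u=(-|dt|_g^2)^{-1/2}$. The lapse of $\tilde g$ is $\tilde u=e^\psi u$. Under asymptotic flatness, the lapse of a maximal foliation is known to grow logarithmically \cite{Var,HL}. Without it, \cite[Theorem 1.3]{Bul} shows that a bounded lapse forces $\hat g$ to be flat, provided that $\omega=0$ and $\psi$ is bounded above and below on each leaf. We remove all of these provisos in one gauge, and all but one in each of the other two.

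\begin{thm}\label{lapse}
The metric $\hat g$ is flat in each of the following cases.
\begin{itemize}
\item[(a)] On every leaf, $\tilde\tau=0$ and $\tilde u=o(\log r)$.
\item[(b)] On every leaf, $\hat\tau=0$, $u=o(\log r)$, and $\psi$ is bounded above.
\item[(c)] On every leaf, $\tau=0$, $u=o(\sqrt{\log r})$, and $\omega$ is nowhere timelike.
\end{itemize}
\end{thm}

No uniformity in $t$ is assumed. Our last theorem shows that the rate in (a) and (b) is optimal. It also shows that the two remaining provisos cannot be dropped, even for bounded lapse.

\begin{thm}\label{examples}
There are quotient vacuum spacetimes, foliated by complete planes and with $\hat g$ not flat, of each of the following kinds.
\begin{itemize}
\item[(a)] $\omega=0$, and on every leaf $\tilde\tau=0$, $\psi$ is bounded, and $u=O(\log r)$. The same is possible with $\hat\tau=0$ in place of $\tilde\tau=0$.
\item[(b)] $\omega=0$, and on every leaf $\hat\tau=0$, $\psi$ is bounded below, and $u$ lies between two positive constants.
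\item[(c)] For a given $\epsilon>0$, every leaf has $\tau=0$, $|u-1|+|\psi|<\epsilon$, and $0<\beta<\epsilon$.
\end{itemize}
\end{thm}

Part (a) is the familiar behavior, and (b) is a modification of it. Part (c) requires a new construction, in which infinitely many pulses of twist successively refocus the leaves.

\section{The Quotient Structure}

A hat marks a quantity on $\hat\Sigma$ and a tilde marks one computed from $\tilde g$. Unmarked operators and norms on $\Sigma$ refer to $h$. We take $k(Y)=-D_Y\nu$, and write $k^\circ$ for the trace-free part of $k$ and $\omega^\top$ for the restriction of $\omega$ to $T\Sigma$.

\subsection*{Curvature of a Maximal Hypersurface}

We use the following identities from \cite[Section 2 and Lemma 3.1]{Bul}:
\begin{gather}
\hat\tau=\tau-d\psi(\nu),\qquad\tilde\tau=e^{-\psi}\left(\tau-2d\psi(\nu)\right),\notag\\
|\hat k|^2=|k|^2+d\psi(\nu)^2+\tfrac12f^{-4}|\omega^\top|^2,\notag\\
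e^{2\psi}\tilde K=K-\Delta\psi=|\nabla\psi|^2+\tfrac12\hat s+\tfrac14f^{-4}\omega(\nu)^2.\label{K}
\end{gather}
Here $\tilde K=\tilde s/2$, and $\hat s=|\hat k|^2-\hat\tau^2$ is the scalar curvature of $\hat\Sigma$. Maximality means that $\tau=j\,d\psi(\nu)$ with $j=0$, $1$ or $2$. It gives
\begin{equation}\label{shat}
\hat s=|k^\circ|^2+\tfrac12f^{-4}|\omega^\top|^2+\tfrac12j(4-j)\,d\psi(\nu)^2\ge0 .
\end{equation}

\subsection*{The Lapse Equations}

The lapse of a maximal foliation solves $\Delta u=(|k|^2+Ric(\nu,\nu))u$, with every term computed in the metric for which the leaves are maximal. We have $\hat{Ric}=0$ and $\tilde{Ric}=2d\psi\otimes d\psi+\frac12f^{-4}\omega\otimes\omega$. If $\tau=0$, then $\Box_gf=\Delta f-Ddf(\nu,\nu)$, and \eqref{reve} yields
\[
Ric(\nu,\nu)=f^{-1}\Delta f+f^{-4}\left(|\omega^\top|^2-\tfrac12\omega(\nu)^2\right).
\]
The lapse equations for $\tilde\tau=0$, $\hat\tau=0$ and $\tau=0$ are therefore, respectively,
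\begin{align}
\Delta\tilde u&=\left(f^2|\tilde k|_{\tilde h}^2+2d\psi(\nu)^2+\tfrac12f^{-4}\omega(\nu)^2\right)\tilde u,\label{La}\\
\Div(f\nabla u)&=f|\hat k|^2u,\label{Lb}\\
\Div\left(u^2\nabla(f/u)\right)&=-uf\left(|k|^2+f^{-4}\left(|\omega^\top|^2-\tfrac12\omega(\nu)^2\right)\right).\label{Lc}
\end{align}

\section{Geometry of Maximal Hypersurfaces at Infinity}

Apart from the standing assumptions on $(\Sigma,h)$, this section uses only the inequality
\begin{equation}\label{hyp}
K-\Delta\psi\ge c\,|\nabla\psi|^2,\qquad c>\tfrac14 .
\end{equation}
For maximal hypersurfaces it holds with $c=1$, by \eqref{K} and \eqref{shat}. More generally, if $-\Delta+cK\ge0$, then $\Delta v=cKv$ has a positive solution \cite{FCS}, and $\psi=c^{-1}\log v$ satisfies \eqref{hyp}. We put $\mm=\tilde K\,d\tilde\mu=(K-\Delta\psi)\,d\mu$ and $\alpha=1-\beta/2$, so that $\mm(\Sigma)=\pi\beta$.

The first lemma follows the second variation argument of \cite{FC}.

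\begin{lem}\label{complete}
The metric $\tilde h$ is complete, $0\le\beta\le2$, and $\nabla\psi\in L^2(\Sigma)$. Either $(\Sigma,h)$ is a flat cylinder and $\psi$ is constant, or $\Sigma$ is conformal to $\C$.
\end{lem}

\begin{proof}
Suppose $\tilde h$ is incomplete, and let $T<\infty$ be the least existence time of a unit speed $\tilde h$-geodesic from $p$. A geodesic attaining $T$ leaves every compact set. It is minimizing, because closed $\tilde h$-balls about $p$ of radius less than $T$ are compact. Parametrize it by the remaining length $x\in(0,T]$. The second variation formula and \eqref{hyp} give
\[
c\int(\psi')^2\zeta^2\,dx\le\int\tilde K\zeta^2\,dx\le\int(\zeta')^2\,dx
\]
for Lipschitz $\zeta$ vanishing at $T$ and near $0$. Given $x_1<x_0=T/2$, take $\zeta=\sqrt x$ on $[x_1,x_0]$, and let $\zeta$ decrease linearly to zero at $x_1/2$ and at $T$. With $L=\log(x_0/x_1)$ we find $c\int_{x_1}^{x_0}x(\psi')^2dx\le L/4+3$. By Cauchy--Schwarz,
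\[
|\psi(x_1)-\psi(x_0)|\le\frac{L+6}{2\sqrt c}.
\]
Thus $e^{-\psi}\le Cx^{-1/(2\sqrt c)}$, which is integrable. The geodesic then has finite $h$-length, contrary to the completeness of $h$.

So $\tilde h$ is complete, and $\tilde K\ge0$. By the theorems of Cohn-Vossen and Huber \cite{SST,Hub57}, it is either a flat cylinder or a conformal plane of total curvature at most $2\pi$. The remaining claims follow from \eqref{hyp}.
\end{proof}

For the rest of the section let $\Sigma=\C$, $p=0$ and $\tilde h=e^{2w}|dz|^2$. By a further theorem of Huber \cite{Hub66}, the conformal factor of a complete metric on $\C$ with integrable curvature is a logarithmic potential:
\begin{equation}\label{normal}
w(z)=w(0)+\frac1{2\pi}\int_\C\log\frac{|y|}{|z-y|}\,d\mm(y).
\end{equation}
Let $A_R=\{R\le|z|\le2R\}$. Define the function $\varphi_R$ and the constant $\ell(R)$ by
\[
h_R:=\ell(R)^{-2}\delta_R^*h=e^{2\varphi_R}|z|^{-\beta}|dz|^2,\qquad\int_{A_1}\varphi_R=0 .
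\]
Here and in the next two lemmas, integrals and gradients are Euclidean, and $U=\{1/L\le|z|\le L\}$ for an arbitrary fixed $L\ge4$.

\begin{lem}\label{factor}
As $R\to\infty$, $\varphi_R\to0$ in $W^{1,1}(U)$ and $e^{\varphi_R}\to1$ in $L^q(U)$ for all $q<\infty$. Furthermore, $\ell(2R)/\ell(R)\to2^\alpha$.
\end{lem}

\begin{proof}
Let $G(z,y)$ be $\log|z-y|$ minus its mean over $z\in A_1$. Then
\begin{equation}\label{G}
\sup_{y\in\C}\int_U\left(|\nabla_zG|+e^{|G|}\right)<\infty .
\end{equation}
Since $h=e^{2(w-\psi)}|dz|^2$, equation \eqref{normal} gives $\varphi_R=v_1+v_2+v_3$, where
\begin{align*}
v_1&=\frac\beta2G(z,0)-\frac1{2\pi}\int_{|y|\le\sqrt R}G(z,y/R)\,d\mm(y),\\
v_2&=-\frac1{2\pi}\int_{|y|>\sqrt R}G(z,y/R)\,d\mm(y),
\end{align*}
and $v_3$ is $-\psi(Rz)$ minus its mean over $A_1$.

Because $\mm(\C)=\pi\beta$, we have $v_1\to0$ in $C^1(U)$. Choose $\epsilon_R\to0$ with $\epsilon_R>\mm\{|y|>\sqrt R\}$. By \eqref{G} and Jensen's inequality, as in \cite{BM},
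\[
\|v_2\|_{W^{1,1}(U)}\le C\epsilon_R,\qquad\int_Ue^{2\pi|v_2|/\epsilon_R}\le C .
\]
The Dirichlet integral of $\psi$ is finite and conformally invariant, so $v_3\to0$ in $W^{1,2}(U)$. Trudinger's inequality then bounds $\int_Ue^{q|v_3|}$ for each $q$. Hence $\varphi_R\to0$ in $W^{1,1}(U)$, and for each $q$ the integral $\int_Ue^{q|\varphi_R|}$ stays bounded. Together these imply the $L^q$ convergence.

Finally, $\varphi_{2R}(z)=\varphi_R(2z)+\log\left(2^\alpha\ell(R)/\ell(2R)\right)$. Averaging over $A_1$ proves the last claim.
\end{proof}

Convergence of distances is known for conformal metrics with controlled curvature measures, by work going back to Reshetnyak; see \cite{LST,CL}. We have no such control. The upper bound below is obtained as in \cite{LST}, and for the lower bound we use the coarea formula. Let $d_R$ be the distance of $h_R$ on $\C$, and let $d^U$ be the intrinsic distance of $(U,|z|^{-\beta}|dz|^2)$.

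\begin{lem}\label{dist}
The following hold as $R\to\infty$, uniformly for $x,y\in U$.
\begin{itemize}
\item[(a)] $d_R(x,y)\le d^U(x,y)+o(1)$.
\item[(b)] The infimum of the $h_R$-lengths of curves in $U$ from $x$ to $y$ is at least $d^U(x,y)-o(1)$.
\end{itemize}
\end{lem}

\begin{proof}
Let $R_i\to\infty$ and $x_i\to x$ in $U$. The function $F_i=d_{R_i}(x_i,\cdot)$ vanishes at $x_i$ and satisfies $|\nabla F_i|\le e^{\varphi_{R_i}}|z|^{-\beta/2}$. So the $F_i$ are bounded in $W^{1,4}(U)$, and a subsequence converges weakly and uniformly. By Lemma \ref{factor}, the limit $F$ satisfies $F(x)=0$ and $|\nabla F|\le|z|^{-\beta/2}$ almost everywhere. Thus $F\le d^U(x,\cdot)$, which proves (a).

For (b), fix $\epsilon>0$ and a cutoff $\chi\in C_c^\infty(\C\setminus\{0\})$ equal to $1$ on $U$. Lemma \ref{factor}, on a larger annulus, gives $\int|\nabla(\chi\varphi_R)|\to0$. By the coarea formula, $|\chi\varphi_R|$ has a regular value in $(\epsilon/2,\epsilon)$ whose level set has length $o(1)$. This level set is a finite union of Jordan curves, whose interiors cover $Z=U\cap\{|\varphi_R|>\epsilon\}$. Hence $Z$ is covered by sets whose diameters sum to $o(1)$. The functions $d^U(x,\cdot)$ are uniformly Lipschitz, so they map $Z$ to sets of measure $o(1)$. The part outside $Z$ of any curve in $U$ from $x$ to $y$ therefore has length at least $d^U(x,y)-o(1)$ in the metric $|z|^{-\beta}|dz|^2$. Its $h_R$-length is at least $e^{-\epsilon}$ times this. Now let $\epsilon\to0$.
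\end{proof}

\noindent\textbf{Proof of Theorem \ref{cone}}

Lemmas \ref{complete} and \ref{factor} give everything except (i) and (ii). We begin with (ii). By Lemma \ref{dist}, for large $R$,
\begin{equation}\label{annuli}
\diam_hA_R\le C\ell(R),\qquad\text{each curve crossing $A_R$ has $h$-length}\ge\ell(R)/C .
\end{equation}

Suppose $\alpha=0$, and put $\ell_j=\ell(2^j)$. Since $\ell_{j+1}/\ell_j\to1$, we have $\ell_j=o(\sum_{j_0\le i<j}\ell_i)$ for any fixed $j_0$. So \eqref{annuli} shows that $\diam_hA_{2^j}=o(\min_{A_{2^j}}r)$. A geodesic ray from $p$ meets every annulus, so each point $x$ lies within $o(r(x))$ of this ray. The rescalings therefore converge to a half-line.

Suppose $\alpha>0$. Then $|z|^{-\beta}|dz|^2$ defines a distance $d_\infty$ on $\C$, that of the cone of angle $2\pi\alpha$. Since $\ell(2R)/\ell(R)\to2^\alpha>1$, we have $\ell(R)\to\infty$. Summing \eqref{annuli} over dyadic annuli gives $\diam_h\{|z|\le R\}\le C\ell(R)$. For fixed $n$, the disc $B_n=\{|z|\le2^{-n}\}$ thus has diameter at most $C2^{-n\alpha}+o(1)$, both for $d_R$ and for $d_\infty$. We claim that, for $|x|,|y|\le L$,
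\begin{equation}\label{dconv}
|d_R(x,y)-d_\infty(x,y)|\le C2^{-n\alpha}+o(1).
\end{equation}
For the upper bound on $d_R$, apply Lemma \ref{dist}(a) to the parts of a minimizing cone geodesic before and after its visit to $B_n$, if there is one. For the lower bound, choose $L'>L$ so that the $d_\infty$-width of $\{L\le|z|\le L'\}$ exceeds the $d_\infty$-diameter of $\{|z|\le L\}$. By Lemma \ref{dist}(b), we may ignore curves that reach $|z|=L'$. For any other curve, apply Lemma \ref{dist}(b) to the parts before its first and after its last visit to $B_n$, or to the whole curve if it avoids $B_n$. This proves \eqref{dconv}.

Hence $d_R\to d_\infty$ locally uniformly. In particular, a $d_R$-ball of fixed radius about $0$ stays in a fixed compact set. As $\ell$ is continuous and tends to infinity, (ii) follows.

Each compact subset of $\{0<d_\infty(0,\cdot)<1\}$ eventually lies in the unit $d_R$-ball, and its $h_R$-area converges to its area in the cone by Lemma \ref{factor}. Therefore
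\begin{equation}\label{lower}
\liminf_{r\to\infty}a(r)/r^2\ge\pi\alpha .
\end{equation}
This holds trivially when $\alpha=0$.

To prove (i), we use the Fiala--Hartman inequality \cite{Har}; see \cite[Section 2.1]{BC}. For $0\le r_1<r_2$ outside an exceptional null set of positive radii, it gives
\[
\lambda(r_2)-\lambda(r_1)\le\int_{r_1}^{r_2}\Big(2\pi-\int_{D(t)}K\,d\mu\Big)dt .
\]
Insert $K\,d\mu=\mm+\Delta\psi\,d\mu$. The second term contributes $-\int\eta\,\Delta\psi\,d\mu$, where $\eta=\min\{r_2-r_1,(r_2-r)_+\}$. Integrating by parts,
\begin{equation}\label{fiala}
\lambda(r_2)-\lambda(r_1)\le\int_{r_1}^{r_2}\big(2\pi-\mm(D(t))\big)\,dt+\int_{D(r_2)}|\nabla\psi|\,d\mu .
\end{equation}
Taking $r_1=0$ and integrating, we get $a(r)\le\pi r^2+r\|\nabla\psi\|_{L^2}\,a(r)^{1/2}$, so $a(r)\le Cr^2$. The $L^2$ norm of $\nabla\psi$ is small outside a large disc, so $\int_{D(r)}|\nabla\psi|=o(r)$. Now \eqref{fiala} reads
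\begin{equation}\label{fiala2}
\lambda(r_2)-\lambda(r_1)\le2\pi\alpha(r_2-r_1)+o(r_2),
\end{equation}
uniformly in $r_1$. In particular $\lambda(r)\le2\pi\alpha r+o(r)$. Together with \eqref{lower}, this gives $a(r)=\pi\alpha r^2+o(r^2)$. Next put $r_1=r$ in \eqref{fiala2} and integrate over $r<r_2<2r$:
\[
3\pi\alpha r^2+o(r^2)=a(2r)-a(r)\le r\lambda(r)+\pi\alpha r^2+o(r^2).
\]
So $\lambda(r)\ge2\pi\alpha r-o(r)$.

It remains to include the exceptional radii. Let $\mathcal J(r,\theta)$ be the Jacobian of $\exp_p$ in polar coordinates, and let $r_c(\theta)$ be the cut distance. Then $\lambda(r)$ lies between $\int_{r_c>r}\mathcal J\,d\theta$ and $\int_{r_c\ge r}\mathcal J\,d\theta$. These two numbers are the right and left limits of $\lambda$ at $r$, so the asymptotics hold for all $r$. \qed

\section{Rigidity of Mass}\label{pmtsec}

\noindent\textbf{Proof of Theorem \ref{pmt}}

The bounds on $\beta$ are in Lemma \ref{complete}. Suppose $\beta=0$. By \eqref{K}, $\psi$ is constant on $\Sigma$ and $K=\hat s=\omega(\nu)=0$. By \eqref{shat}, $k^\circ=0$, $\omega^\top=0$ and $\tau=j\,d\psi(\nu)=0$. Since $k=0$, the Codazzi equation and \eqref{reve} give
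\begin{equation}\label{codazzi}
0=fRic(\nu,Y)=Ddf(\nu,Y)=Y(\nu f)\qquad\text{for all }Y\in T\Sigma .
\end{equation}
So $d\psi(\nu)$ is constant. The data on $\hat\Sigma$ are locally those of the slice $t=0$ in the flat metric $-dt^2+h+(c_1+c_2t)^2(dx^3)^2$, where $c_1=f$ and $c_2=\nu f$. Conversely, if $h$ is flat and $\psi$ is constant, then $\tilde h$ is flat and $\beta=0$. \qed

\medskip
The mass depends on $X$ as well as on $\hat\Sigma$. In Minkowski space with cylindrical coordinates $(t,r,\theta,x^3)$, take the screw motion $X=\partial_\theta+\partial_{x^3}$. The slice $t=0$ is flat and totally geodesic. Its quotient is the plane with metric $h=dr^2+r^2(1+r^2)^{-1}d\theta^2$. Here $\lambda(r)\to2\pi$, so $\beta=2$ by Theorem \ref{cone}.

\section{Foliations and the Growth of the Lapse}

By Theorem \ref{cone}, a maximal hypersurface satisfies $a(r)\le Cr^2$. Let $\eta_R$ equal $1$ on $D(\sqrt R)$, $0$ outside $D(R)$, and $2\log(R/r)/\log R$ in between. Then
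\begin{equation}\label{cutoff}
\int_\Sigma|\nabla\eta_R|^2\le\frac C{\log R}.
\end{equation}
The following Liouville lemma is a standard consequence.

\begin{lem}\label{liouville}
Let $v$ and $w$ be positive smooth functions on a maximal hypersurface, and put $\mathcal Lv=\Div(w\nabla v)$. Then $v$ is constant in each of these cases:
\begin{itemize}
\item[(a)] $\mathcal Lv\le0$ and $w=o(\log r)$;
\item[(b)] $\mathcal Lv\ge0$, $w$ is bounded, and $v=o(\log r)$.
\end{itemize}
\end{lem}

\begin{proof}
In case (a), multiply by $\eta_R^2/v$ and integrate by parts. This gives
\[
\int w\eta_R^2|\nabla\log v|^2\le4\int w|\nabla\eta_R|^2\longrightarrow0 .
\]

In case (b), fix a smooth compact domain $\Omega_0$. For large $R$, choose a smooth compact domain $\Omega$ with $D(R)\subset\Omega\subset D(2R)$. Let $\zeta$ equal $1$ on $\Omega_0$, vanish on $\partial\Omega$, and solve $\mathcal L\zeta=0$ in between. It minimizes the weighted energy, so
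\[
\int_{\partial\Omega}w|\nabla\zeta|=\int_\Omega w|\nabla\zeta|^2\le\frac C{\log R}
\]
by \eqref{cutoff}. Green's identity now gives
\[
\int_{\Omega_0}\mathcal Lv\le\int_\Omega\zeta\,\mathcal Lv=\int_{\partial\Omega}vw|\nabla\zeta|-\int_{\partial\Omega_0}vw|\nabla\zeta|\le\frac C{\log R}\sup_{D(2R)}v\longrightarrow0 .
\]
So $\mathcal Lv=0$, and case (a) applies.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{lapse}}

(a) By \eqref{La} and Lemma \ref{liouville}(b), $\tilde u$ is constant on each leaf. Hence $\tilde k$, $d\psi(\nu)$ and $\omega(\nu)$ vanish on all of $M$. The second equation of \eqref{reve} is equivalent to $\Box_{\tilde g}\psi=-\frac12f^{-4}|\omega|^2_{\tilde g}$, which now reduces to
\[
\Delta\psi=-\tfrac12f^{-4}|\omega^\top|^2 .
\]
Test this against $\eta_R$. Since $\nabla\psi\in L^2$, \eqref{cutoff} shows that $\omega^\top=0$. So $\psi$ is harmonic with finite Dirichlet integral. On a conformal plane it is therefore constant, and on a flat cylinder it is constant by Lemma \ref{complete}. Thus $d\psi=\omega=0$ on $M$. By \eqref{reve} the three-dimensional metric $g$ is flat, and so is $\hat g$.

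(b) By \eqref{Lb} and Lemma \ref{liouville}(b) with $w=f$, the lapse is constant on each leaf and $\hat k=0$. After reparametrizing $t$, we have locally $\hat g=-dt^2+\hat h$ with $\hat h$ independent of $t$. Then $\hat h$ is Ricci flat and three-dimensional, hence flat.

(c) Since $\omega(\nu)^2\le|\omega^\top|^2$, the right side of \eqref{Lc} is nonpositive, and it vanishes only where $k=0$ and $\omega=0$. Lemma \ref{liouville}(a) with $w=u^2$ shows that $f/u$ is constant on each leaf. So $k=0$ and $\omega=0$ on $M$. By \eqref{codazzi}, $\nu f$ is a function $e(t)$ of $t$ alone. We also have $\Box_gf=0$ and $D_\nu\nu=\nabla\log u=\nabla\log f$. Therefore
\[
\Delta f=Ddf(\nu,\nu)=\frac{e'(t)}u-\frac{|\nabla f|^2}f,\qquad\text{that is,}\qquad\Delta f^2=2e'(t)\frac fu .
\]
So $\Delta f^2$ is constant on each leaf, while $f^2=o(\log r)$. Whatever the sign of this constant, Lemma \ref{liouville} with $w=1$ shows that $f$ is constant on the leaf. All components of $Ddf$ now vanish, and $g$ is flat by \eqref{reve}. Hence the local warped product $\hat g=g+f^2(dx^3)^2$ is flat. \qed

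\section{Nonflat Foliations with Bounded Lapse}

Our examples are cylindrical waves (see \cite{BCM}). Let $(y,\theta)$ be polar coordinates on $\R^2$, let $\sigma$ be a time coordinate, and put
\[
\tilde g=e^{2\gamma}(-d\sigma^2+dy^2)+R^2d\theta^2,\qquad\omega=d\phi ,
\]
where $\gamma,R,\psi,\phi$ depend on $(\sigma,y)$. Write $\partial_\pm=\partial_y\pm\partial_\sigma$, $\Box=\partial_+\partial_-$ and $Q(v,w)=v_yw_y-v_\sigma w_\sigma$. The system \eqref{reve} consists of the evolution equations
\begin{equation}\label{evol}
\begin{aligned}
\Box R&=0,&\Box\psi&=-Q(\log R,\psi)-\tfrac12e^{-4\psi}Q(\phi,\phi),\\
\Box\phi&=Q(4\psi-\log R,\phi),\quad&\Box\gamma&=-Q(\psi,\psi)-\tfrac14e^{-4\psi}Q(\phi,\phi),
\end{aligned}
\end{equation}
and the constraints
\begin{equation}\label{constr}
\partial_\pm^2R-2\,\partial_\pm\gamma\,\partial_\pm R+2R\left((\partial_\pm\psi)^2+\tfrac14e^{-4\psi}(\partial_\pm\phi)^2\right)=0 .
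\end{equation}
By \eqref{evol}, $\partial_\mp$ annihilates the left side of \eqref{constr}, so it is enough to impose the constraints at $\sigma=0$. A solution on a contractible region lifts to a vacuum spacetime $(\hat M,\hat g)$ \cite{Ger}.

Near the axis we will always have $R=y$ and $\gamma=\psi=\phi=0$, so that $X$ is parallel there. In a flat spacetime, the covariant derivative of a Killing field is parallel. Hence $\hat g$ is not flat as soon as $d\psi$ or $\omega$ is nonzero somewhere.

A graph $\sigma=S(y)$ is maximal when it is critical for $\int W\sqrt{1-S_y^2}\,dy$. Here $W=Re^{\gamma-n\psi}$, with $n=0,1,2$ for $\tilde g,\hat g,g$, respectively. In terms of $P=WS_y/\sqrt{1-S_y^2}$, the Euler--Lagrange equation is
\begin{equation}\label{ode}
S_y=\frac P{\sqrt{W^2+P^2}},\qquad P_y=-\frac{WW_\sigma}{\sqrt{W^2+P^2}} .
\end{equation}
Let $S(t,y)$ be the solution with $S=t$ and $P=0$ near the axis. If $S_t>0$, these graphs foliate an open set, which we take as $M$. The lapse is
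\begin{equation}\label{u}
u=\frac{e^{\gamma-\psi}S_t}{\sqrt{1-S_y^2}} .
\end{equation}

\noindent\textbf{Proof of Theorem \ref{examples}(a) and (b)}

Take $R=y$ and $\phi=0$. Then $\psi$ solves the radial wave equation on $\R^{2+1}$, and $\gamma$ is determined by $\partial_\pm\gamma=y(\partial_\pm\psi)^2$. At $\sigma=0$ let $\psi_\sigma=0$, and let $\psi$ be a nonzero smooth function equal to $0$ for $y\le1$ and to $c\log y$ for $y\ge2$. In the region $y\ge2+|\sigma|$ we then have $\psi=c\log y$ and $\gamma=c^2\log y+\gamma_0$.

By time symmetry, $S(0,y)=0$. So for small $|t|$ the leaf reaches $y=3$ with $|S|<1$. Since $|S_y|<1$, it stays in the above region from then on, and $P$ is constant along it there. The lapse is radial and equals $1$ near the axis. Equation \eqref{La} for $n=0$, or \eqref{Lb} for $n=1$, shows that $\tilde u$, respectively $u$, is nondecreasing in $y$. In particular $S_t>0$. For $y\ge3$, \eqref{ode} gives $|S_{ty}|\le|P_t|/W$.

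If $c=0$, then $W=e^{\gamma_0}y$ for $y\ge3$, so $u=O(\log y)$. The leaves are complete and $r$ is comparable to $y$. This proves (a).

If $c=\frac12$ and $n=1$, then $W=e^{\gamma_0}y^{3/4}$. So $S_y\to0$ and $S_t=O(y^{1/4})$, while $e^{\gamma-\psi}=e^{\gamma_0}y^{-1/4}$. The leaves are complete, and \eqref{u} shows that $1\le u\le C$ on each. This proves (b). \qed

\subsection*{Pulses of Twist}

From now on $n=2$. Where $\psi=\gamma=0$ and $R$ is an increasing affine function of $y$, the leaves drift by an amount proportional to $P\log y$. To keep the lapse bounded, we will drive $P$ to zero on all leaves at once.

A \emph{pulse} is a pair $b=(b_+,b_-)$ of functions in $C_c^\infty(\R)$ with $\int b_+^2=\int b_-^2=:E(b)$. Its \emph{deflection} is the function
\[
J_b(\sigma)=-\frac12\int y\,(b_+^2-b_-^2)\,dy+E(b)\,\sigma+3\int_0^\sigma\!\!\int b_+(y+s)\,b_-(y-s)\,dy\,ds
\]
on $|\sigma|\le3$. It is quadratic in $b$ and unchanged when $b$ is translated. It is additive for pulses whose supports are more than $6$ apart. We first show that any deflection can be produced approximately.

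\begin{lem}\label{pulse}
There are constants $y_0$ and $C_0\ge1$ with the following property. Let $q$ be a $C^2$ function on a closed interval $I$ with $[-\frac12,\frac12]\subset I\subset[-2,2]$, and let $0<\delta<1$. Then some pulse $b$ supported in $|y|\le y_0-4$ satisfies
\begin{gather*}
\|q+J_b\|_{C^1(I)}\le C_0\delta\|q\|_{C^2},\qquad\|q+J_b\|_{C^2(I)}\le C_0\|q\|_{C^2},\\
E(b)\le C_0\delta^{-1/2}\|q\|_{C^1},\qquad\|b\|_{C^6}\le C_0\delta^{-7}\|q\|_{C^1}^{1/2}.
\end{gather*}
There is also a nonzero pulse supported in $|y|\le y_0-4$ with $J_b=0$.
\end{lem}

\begin{proof}
We first fix three pulses with affine deflection. Let $b_+$ and $-b_-$ be plateaus of height about $1$ and width about $T$, with equal $L^2$ norms, such that $b_+=1$ within distance $6$ of the support of $b_-$. Then $J_b$ is affine with slope $E(b)+3\int b_-$, which is negative for large $T$. After scaling, $J_b=c_1-\sigma$ for some $c_1$. Next take $b_\pm(y)=e(y\pm d)$, where $e$ is a bump function with $\int e^2=1$ and $|d|$ is large. Then $J_b=d+\sigma$. For $d>|c_1|$, every affine function is a nonnegative combination of $c_1-\sigma$, $d+\sigma$ and $-d+\sigma$, and zero is a positive combination. By adding well separated multiples of the three pulses, we realize every affine deflection, with $E(b)+\|b\|_{C^6}^2$ bounded by a constant times its size. We also obtain the last assertion.

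Now assume $q\ne0$. Extend it to $\bar q\in C_c^2(-3,3)$ with comparable $C^1$ and $C^2$ norms. Let $\chi_\delta$ be an even mollifier at scale $\delta$, let $\kappa^2=\delta^{-1/2}/\|q\|_{C^1}$, and put
\[
b_+(y)=-\frac\kappa3\,(\bar q'*\chi_\delta)(y/2),\qquad b_-=\kappa^{-1}\chi_\delta .
\]
Both functions have squared $L^2$ norm at most $C\delta^{-1/2}\|q\|_{C^1}$, and both obey the required $C^6$ bound. Make their $L^2$ norms equal by adding to one of them a multiple of a fixed distant bump. Since
\[
3\int b_+(y+s)\,b_-(y-s)\,dy=-(\bar q'*\chi_\delta*\chi_{\delta/2})(s)\qquad\text{for }|s|\le3,
\]
the deflection is $-\bar q*\chi_\delta*\chi_{\delta/2}$ plus an affine function of size at most $C\delta^{-1/2}\|q\|_{C^1}$. Cancel the affine function with distant copies of the three fixed pulses. The bounds on $q+J_b$ are now the usual mollifier estimates.
\end{proof}

Given pulses $b^j$ with supports as in Lemma \ref{pulse} and with $\sum E(b^j)\le\frac12$, we center them at large, widely separated radii $Y_j$. Put $\mathbf b_\pm(y)=\sum_jb^j_\pm(y-Y_j)$. Define $R$ by $R=y$ near the axis and
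\[
\partial_\pm R=1-\int_0^{y\pm\sigma}\mathbf b_\pm^2 .
\]
At $\sigma=0$ prescribe $\psi=\psi_\sigma=\gamma=\gamma_\sigma=0$ and $\partial_\pm\phi=2R^{-1/2}\mathbf b_\pm$. Then $\Box R=0$, and \eqref{constr} holds at $\sigma=0$. We solve \eqref{evol} for $|\sigma|\le3$. By finite speed of propagation, this can be done separately in each box $|y-Y_j|\le y_0$. Between the boxes, and near their sides, $\psi=\gamma=0$, $d\phi=0$, and $R$ is an affine function of $y$ alone with $y/2\le R\le y$. The solution up to a given box does not depend on the later pulses.

\begin{lem}\label{lens}
There are constants $C_1$ and $N$ with the following property. For the pulse $b$ centered at $Y$, put $\rho=R(0,Y)$, $m=1+\|b\|_{C^6}$ and $\varepsilon=C_1m^N/\rho$. If $\varepsilon\le1$, then the solution is smooth in the box, with $|\psi|+|\gamma|\le\varepsilon$. Solutions of \eqref{ode} that enter the box with $|S|\le2$ and $|P|\le1$ cross it with $|S_y|\le\varepsilon$. As functions of the entry values $(S_0,P_0)$, they satisfy
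\[
\|S(y)-S_0\|_{C^2}\le\varepsilon\ \text{ throughout},\qquad\|P(Y+y_0)-P_0-J_b(S_0)\|_{C^2}\le\varepsilon .
\]
\end{lem}

\begin{proof}
Translate $y$ so that $Y=0$. Write $\cO(\rho^{-i})$ for a function whose $C^4$ norm on the box is at most $\rho^{-i}$ times a fixed polynomial in $m$. Then $R=\rho+\cO(1)$. Put
\[
A_\pm=\tfrac12\sqrt\rho\,\partial_\pm\phi,\qquad B_\pm=\rho\,\partial_\pm\psi,\qquad H_\pm=\rho\,\partial_\pm\log R .
\]
The $H_\pm$ are known functions, with $C^5$ norms bounded by a polynomial in $m$. The equations \eqref{evol} become
\begin{align*}
\partial_\mp A_\pm&=\frac1{2\rho}\big((4B_+-H_+)A_-+(4B_--H_-)A_+\big),\\
\partial_\mp B_\pm&=-2e^{-4\psi}A_+A_--\frac1{2\rho}(H_+B_-+H_-B_+),\\
\rho\,\Box\gamma&=-e^{-4\psi}A_+A_--\rho^{-1}B_+B_- .
\end{align*}
Assume that $\|A\|_{C^5}\le C'm$ and $\|B\|_{C^5}\le C''m^2$ on some time interval about $0$. Then $\|\psi\|_{C^6}\le CC''m^2/\rho$. Fix $C'$ large, and then $C''$ large compared with $(C')^2$. If $\rho$ exceeds a suitable polynomial in $m$, integration along characteristics improves both assumed bounds. By continuity they hold for $|\sigma|\le3$, and the solution of this semilinear system is smooth there. The equations then give
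\[
A_\pm=b_\pm(y\pm\sigma)+\cO(\rho^{-1}),\qquad\psi,\gamma=\cO(\rho^{-1}).
\]
Consequently $W=W_0+\cO(\rho^{-1})$, where $W_0=R+\rho(\gamma-2\psi)$, and
\[
\Box W_0=3\,b_+(y+\sigma)\,b_-(y-\sigma)+\cO(\rho^{-1}).
\]

Let $J(\sigma)=-\int_{-y_0}^{y_0}\partial_\sigma W_0\,dy$. At $\sigma=0$ we have $\partial_\sigma W_0=R_\sigma$ and $\partial_yR_\sigma=-\frac12(b_+^2-b_-^2)$. An integration by parts gives $J(0)=J_b(0)$. Near the sides of the box $W_0=R$, and $R_y$ drops by $E(b)$ across the box. So
\[
J'=\int\Box W_0\,dy-\big[\partial_yW_0\big]_{-y_0}^{y_0}=J_b'+\cO(\rho^{-1}).
\]
Hence $-\int_{-y_0}^{y_0}W_\sigma\,dy$ differs from $J_b$ in $C^3$ by at most $\rho^{-1}$ times a polynomial in $m$.

Finally, replace $P$ in \eqref{ode} by $\bar P=P+\int_{-y_0}^yW_\sigma(S,y')\,dy'$. This gives
\[
S_y=\frac P{\sqrt{W^2+P^2}},\qquad\bar P_y=W_\sigma\Big(1-\frac W{\sqrt{W^2+P^2}}\Big)+S_y\int_{-y_0}^yW_{\sigma\sigma}(S,y')\,dy' .
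\]
Recall that $W=\rho+\cO(1)$. For $|S|\le3$ and $|\bar P|\le2$, both right sides, together with two derivatives in $(S,\bar P)$, are therefore bounded by $\rho^{-1}$ times a polynomial in $m$. So the flow in the variables $(S,\bar P)$ differs from the identity in $C^2$ by an amount of the same form. Returning to $P$ at $y=y_0$ proves the lemma.
\end{proof}

Each pulse will cancel the error left by the previous one. As in a Nash--Moser scheme \cite{Mos}, we let a high norm grow while a low norm decays. The derivatives lost in Lemma \ref{pulse} are paid for by the factor $1/\rho$ in Lemma \ref{lens}.

\medskip
\noindent\textbf{Proof of Theorem \ref{examples}(c)}

Put $L=4C_0$, $\Lambda=L^{28N+6}$, and $Y_j=\Lambda^j$ for $j\ge j_0$, where $j_0$ will be large. Implied constants below do not depend on $j$ or $j_0$. We follow the leaves with $|t|\le1$ and choose the pulses inductively. The inductive hypothesis is that, on entering the $j$th box, the points $(S,P)$ form a graph $P=q_j(S)$ over an interval as in Lemma \ref{pulse}, with
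\begin{equation}\label{induct}
\|q_j\|_{C^1}\le L^{-3j},\qquad\|q_j\|_{C^2}\le L^j .
\end{equation}
Apply Lemma \ref{pulse} to $q_j$ with $\delta=L^{-4j-4}$. For large $j_0$, this gives a pulse $b^j$ with
\begin{gather*}
\|q_j+J_{b^j}\|_{C^1}\le C_0L^{-3j-4},\qquad\|q_j+J_{b^j}\|_{C^2}\le C_0L^j,\\
E(b^j)\le C_0L^{2-j},\qquad1+\|b^j\|_{C^6}\le L^{28j}.
\end{gather*}
At the first step $q_{j_0}=0$ on $[-1,1]$. There we take instead a nonzero pulse with zero deflection, scaled so that the same four bounds hold. For large $j_0$ the energies sum to less than $\frac12$.

Since $\rho\ge\Lambda^j/2$, Lemma \ref{lens} applies with $\varepsilon=O(L^{-6j})$. Substituting $P_0=q_j(S_0)$ multiplies its $C^2$ errors by at most $O(L^j)$. So the leaves exit the box along a graph $P=q(S)$ with
\[
\|q\|_{C^1}\le2C_0L^{-3j-4},\qquad\|q\|_{C^2}\le2C_0L^j .
\]
Between this box and the next, $P$ is constant and $S$ increases by
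\[
F(P)=\int\frac{P\,dy}{\sqrt{R^2+P^2}} .
\]
Here $F(0)=0$, and $|F'|\le2\log\Lambda$ and $|F''|\le1$ for $|P|\le1$. Thus $q_{j+1}\big(S+F(q(S))\big)=q(S)$. At corresponding points,
\[
q_{j+1}'=\frac{q'}{1+F'q'},\qquad q_{j+1}''=\frac{q''-F''(q')^3}{(1+F'q')^3}.
\]
For large $j_0$, the $C^1$ and $C^2$ norms therefore at most double. Since $L=4C_0$, this proves \eqref{induct} for $j+1$.

Throughout the $j$th box and the gap that follows it, $S$ changes by $O(L^{-3j})$ and $S_t$ is multiplied by $1+O(L^{-3j})$. The quantities $S_y$, $\psi$ and $\gamma$ are $O(L^{-3j})$ there. Summing over the stages,
\[
|S-t|+|S_t-1|+|S_y|+|\psi|+|\gamma|=O(L^{-3j_0}).
\]
In particular, the domain of each $q_j$ is an interval as in Lemma \ref{pulse}, and the induction closes.

The boxes are locally finite, so the spacetime is smooth. The leaves with $|t|<1$ are complete planes with $\tau=0$, and they form a foliation. By \eqref{u}, $|u-1|+|\psi|<\epsilon$ when $j_0$ is large. On each leaf, take $p$ on the axis. Then $r/y\to1$, $\lambda=2\pi Re^{-\psi}$, and $R/y\to1-\sum E(b^j)$. Theorem \ref{cone} gives
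\[
\beta=2\sum_jE(b^j),
\]
which lies in $(0,\epsilon)$ for large $j_0$. Finally, $\omega$ is not identically zero on the leaves. Indeed, we may choose the first pulse with $\|b^{j_0}\|_{C^0}$ comparable to $L^{-j_0/2}$, and in the first box $A_\pm$ differs from the translate of $b^{j_0}_\pm$ by only $O(L^{-6j_0})$. So $\hat g$ is not flat. \qed

\end{document}
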